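# Giant Vortices of Arbitrary Vorticity in a Fermi Superfluid with Spin-Orbital-Angular-Momentum Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that spin-orbital-angular-momentum (SOAM) coupling can generate vortices in a Fermi superfluid [Chen *et al.*, Phys. Rev. Lett. **125**, 260407 (2020) and Wang *et al.*, Phys. Rev. Lett. **126**, 193401 (2021)]. They do not establish how large the vorticity can be without splitting or other symmetry breaking. Here we prove that there is no limit. In the model of Chen *et al.*, for every atom number and every integer $\kappa$, there is an open parameter window in which an axisymmetric vortex of vorticity $\kappa$ is the unique mean-field ground state, with no ansatz for the order parameter. These windows lie at tight binding and large transferred angular momentum $2l\hbar$. There the Raman coupling confines the pairs to a ring around a giant core, and $\kappa$ is the integer nearest to $2l$ times the spin polarization. We obtain the limiting core radius and phase boundaries explicitly.

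---

Raman beams with different orbital angular momenta couple the hyperfine spin of an atom to its angular motion. This SOAM coupling has been realized in Bose-Einstein condensates [1,2], and several works have examined its effect on fermion pairing.

Chen *et al.* [3] solved the Bogoliubov–de Gennes (BdG) equations numerically within the ansatz $\Delta(r)e^{i\kappa\theta}$. They found a giant vortex with $\kappa=-1$ at $l=3$, one with $\kappa=-2$ at $l=4$, and none at $l=7$. They left open whether a multiply quantized vortex splits. For Laguerre-Gaussian beams with $l=4$, Wang *et al.* [4] displayed vorticities 1 and 2 and remarked that higher ones occur. They also found ground states that break the axial symmetry, so the ansatz can fail. Han *et al.* [5] found molecules with one and two units of angular momentum in a ring model. All of these results are numerical and concern small $l$.

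In this Letter, we prove that SOAM coupling stabilizes a giant vortex of any prescribed vorticity. We keep the model of Ref. [3], with its Gaussian Raman profile, hard-wall disk and contact interaction, and we minimize over all BCS states. The waist is scaled with $l$, which keeps the Raman recoil comparable to the binding energy. The minimizer is unique and exactly axisymmetric, so every split configuration has a higher energy.

The proof relaxes the BCS energy to a convex functional of a two-body density matrix. This adapts the density-matrix functional that Seiringer used for rotating bosons [6]. A phase twist of the kind used in Bloch's theorem on currents [7] then fixes the angular momentum. The separation of bound-state and center-of-mass motion, and the use of Schatten norms, follow work on the Gross-Pitaevskii limit of BCS theory [8,9].

***Model.***—We set $\hbar=M=E_B=1$, where $M$ is the atom mass and $E_B$ is the binding energy without Raman beams. In the laboratory frame, an atom in a hard-wall disk of radius $R$ has the Hamiltonian

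$$h=\frac{p^2}{2}+\frac\delta2\sigma_z+\Omega_0e^{-2r^2/w^2}\left(e^{-2il\theta}\sigma_++e^{2il\theta}\sigma_-\right),\tag{1}$$

with $\sigma_+=\sigma_-^\dagger=|\!\uparrow\rangle\langle\downarrow\!|$ and $l$ a positive integer. It conserves $L_z+l\sigma_z$. The spin rotation used in Ref. [3] leaves $\Delta$ unchanged. We write $H_2$ for the two-fermion Hamiltonian, including the renormalized contact interaction.

A BCS state consists of a one-body density matrix $\gamma$ and an antisymmetric pair wave function $\alpha$, which we also regard as an integral operator. They obey $0\le\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}\le1$, which implies $\gamma\ge\gamma^2+\alpha\alpha^\dagger$. The mean-field ground state minimizes

$$\mathcal E=\tfrac12\langle\alpha,H_2\alpha\rangle+\operatorname{Tr}h(\gamma-\alpha\alpha^\dagger),\qquad \operatorname{Tr}\gamma=N.\tag{2}$$

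For a regular interaction $V$, this equals $\operatorname{Tr}h\gamma+\frac12\langle\alpha,V\alpha\rangle$, whose stationarity conditions are the BdG equations. The form (2) needs no cutoff at zero range. Up to a constant factor, $\Delta$ is then the coefficient of the logarithmic singularity of $\alpha$ at coincident points.

We study large $l$ with

$$w=l\tilde w,\qquad R=l\tilde R,\qquad \Omega_0^2=\lambda/l,\tag{3}$$

at fixed $N>0$, $\lambda>0$, $|\delta|<1$ and $\tilde R\ge\tilde w$. Constants implied by $\lesssim$, $O$ and $o$ depend only on these fixed parameters. Lemmas 1–3 below are proved in the Supplemental Material.

***Two-body spectrum.***—Let $\mathbf X=(X,\Theta)$ and $\mathbf x$ be the center-of-mass and relative coordinates, with momenta $\mathbf P$ and $\mathbf k$. Put $s=X/l$, $b(s)=e^{-2s^2/\tilde w^2}$ and $S_z=(\sigma_{1z}+\sigma_{2z})/2$. The conserved angular momentum of a pair is

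$$J=L_X+L_x+2lS_z.\tag{4}$$

Write $H_2+1=H_0+\Omega_0B$, where $\Omega_0B$ is the Raman term and $\|B\|\le2$. Here $H_0=P^2/4+h_{\rm rel}+1+\delta S_z$. The relative Hamiltonian $h_{\rm rel}$ has one bound state, $\phi=\pi^{-1/2}K_0(|\mathbf x|)|S\rangle$, with energy $-1$, where $|S\rangle$ is the singlet. We extend $\alpha$ by zero outside the disk and decompose it as

$$\alpha=\psi(\mathbf X)\phi+\beta+\zeta,\qquad \psi=\langle\phi,\alpha\rangle_{\mathbf x},\qquad \beta=-\Omega_0H_0^{-1}B\psi\phi.\tag{5}$$

The inverse is taken in the whole plane and acts on triplets, where $H_0\ge1-|\delta|$.

The triplet admixture $\beta$ lowers the pair energy by $\Omega_0^2u(s)$, where

$$u(s)=b(s)^2f(2/s,\delta),\qquad f(q,\delta)=\int_0^\infty\frac{2q^2\,t\,dt}{(d_t^2-q^2t)^{3/2}(d_t^2-\delta^2)},\tag{6}$$

and $d_t=t+1+q^2/4$. The gain vanishes on the axis, where the recoil $q=2l/X$ diverges, and it vanishes outside the beam. The pairs therefore gather on a ring.

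For all but countably many $\tilde w$, the function $u$ has a unique global maximum $u_0=u(s_0)$, with $u''(s_0)<0$ (see the Supplemental Material). We assume such a $\tilde w$ and define

$$r_0=ls_0,\qquad \omega=\frac{\Omega_0}{l}\sqrt{\frac{|u''(s_0)|}{2}},\qquad \Phi=-2l\Omega_0^2\,b(s_0)^2\,\partial_\delta f(q,\delta)\big|_{q=2/s_0}.\tag{7}$$

The radial frequency $\omega$ is proportional to $l^{-3/2}$. The number $\Phi$, which will act as a flux through the ring, is independent of $l$ under the scaling (3).

Let $E_*=-1-\Omega_0^2u_0$ and $T[\alpha]=\langle\alpha,(H_2-E_*)\alpha\rangle$. With $\langle p\rangle=(1+p^2)^{1/2}$ and $\|A\|_{S_4}^4=\operatorname{Tr}(AA^\dagger)^2$, we use the norms

$$\|\alpha\|_Q^2=\langle\alpha,(P^2/4+h_{\rm rel}+2)\alpha\rangle,\qquad \|\alpha\|_*=\|\langle p\rangle\alpha\|_{S_4}.$$

**Lemma 1.** *The lowest eigenvalue of $H_2$ is $E_0=E_*+[\frac12+o(1)]\omega$. Every normalized $\alpha$ of definite $J$ satisfies, uniformly in $J$, $T[\alpha]\ge[\frac12-o(1)]\omega$ and*

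$$\|\nabla\psi\|^2+l^{-1}\|(s-s_0)\psi\|^2+\|\zeta\|_Q^2\lesssim T[\alpha],\qquad \|\alpha\|_*^2\lesssim l^{5/8}T[\alpha].\tag{8}$$

*There is a radial function $\psi_0$, within $o(1)$ in $L^2$ of the normalized Gaussian $\propto e^{-\omega(X-r_0)^2}$, with two further properties. If $\psi\perp\psi_0e^{iJ\Theta}$, then $T[\alpha]\ge[\frac32-o(1)]\omega$. If $T[\alpha]=[\frac12+o(1)]\omega$, then $\psi=\psi_0e^{iJ\Theta}+o(1)$ up to a phase.*

***Many-body formalism.***—The two-body spectrum alone cannot decide the many-body ground state. On the ring, the repulsion between pairs is of order $Nl^{-7/4}$ per pair. This far exceeds the spacing $l^{-2}$ between neighboring angular momenta, so it cannot be treated as a small perturbation.

We use convexity instead. Replace $|\alpha\rangle\langle\alpha|$ by an arbitrary two-fermion density matrix $D\ge0$, and $\alpha\alpha^\dagger$ by its partial trace $\rho=\operatorname{Tr}_2D$. Writing $\gamma=\rho+\tau$, we minimize

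$$\mathcal E_{\rm r}=\tfrac12\operatorname{Tr}H_2D+\operatorname{Tr}h\tau,\qquad \tau\ge(\rho+\tau)^2,\qquad \operatorname{Tr}\gamma=N.\tag{9}$$

The energy is linear and the constraints are convex. Every BCS state is an admissible point of (9) with the same energy.

**Lemma 2.** *For large $l$, problem (9) has a minimizer. Every minimizer has $\operatorname{Tr}\tau\lesssim l^{-7/4}$ and $\gamma=\gamma_\rho\equiv\frac12(1-\sqrt{1-4\rho})$. For each minimizer there are a number $\mu=E_0/2+O(l^{-7/4})$ and a real linear functional $W$ on Hermitian operators in the disk, with*

$$|W(\nu)|\lesssim l^{-7/8}\|\langle p\rangle\nu\|_{\rm HS},\tag{10}$$

*such that the quadratic form*

$$\mathcal L[\alpha]=\langle\alpha,(H_2-2\mu)\alpha\rangle+2W(\alpha\alpha^\dagger)\tag{11}$$

*is nonnegative and vanishes on every occupied eigenvector of $D$.*

Here HS denotes the Hilbert-Schmidt norm. The functional $W$ describes the Pauli blocking of one pair by the others. We call $\alpha$ a null mode if $\mathcal L[\alpha]=0$. Because $\mathcal L\ge0$, the null modes form a linear space, and the sesquilinear form $\mathcal L(\alpha',\alpha)$ vanishes whenever $\alpha$ is one of them.

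To find their angular momentum, we twist them by $F_\pm=\chi(s)e^{\pm i\Theta}$. Here $\chi$ is a fixed smooth real function with compact support in $s>0$, equal to 1 near $s_0$. The twist changes the argument of $W$ by

$$\nu_\pm=(F_\pm\alpha)(F_\pm\alpha)^\dagger-\tfrac12\left[(\chi^2\alpha)\alpha^\dagger+\alpha(\chi^2\alpha)^\dagger\right].$$

**Lemma 3.** *Let $\alpha$ be normalized, with definite $J$ and $T[\alpha]\lesssim\omega$. Then $\|\langle p\rangle\nu_\pm\|_{\rm HS}\lesssim l^{-19/16}$. For every fixed bounded continuous $g(s)$, expectation values in $\alpha$ obey*

$$\langle g\rangle\to g(s_0),\qquad \langle gL_x\rangle\to0,\qquad 2l\langle gS_z\rangle\to g(s_0)\Phi.\tag{12}$$

***Phase diagram and vortex structure.***—We can now state the main result.

**Theorem.** *Fix the parameters as above, and suppose that $|\Phi-\kappa|<\frac12$ for an integer $\kappa$. Then the following hold for all sufficiently large $l$.*

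1. *The energy (2) has exactly one minimizer, up to the global phase of $\alpha$. Its order parameter is nonzero and has the exact form $\Delta(r)e^{i\kappa\theta}$.*
2. *After normalization, $\Delta(r)$ differs from the Gaussian $\propto e^{-\omega(r-r_0)^2}$ by $o(1)$ in $L^2$. The spin populations obey*
$$2l\,\frac{N_\uparrow-N_\downarrow}{N}=\Phi+o(1).\tag{13}$$
3. *The exact two-atom ground state is nondegenerate and has $J=\kappa$.*

*Proof.* Take any minimizer of (9) and average it over the rotations generated by $L_z+l\sigma_z$. By convexity the average is also a minimizer. Its density matrix $\bar D$ commutes with $J$, so its occupied eigenvectors can be chosen to be null modes of definite $J$.

We first show that each sector contains at most one null mode. Hölder's inequality gives $\|\langle p\rangle\alpha\alpha^\dagger\|_{\rm HS}\le\|\alpha\|_*^2$. By (8) and (10), $|W(\alpha\alpha^\dagger)|\lesssim l^{-1/4}T[\alpha]$. Hence, for normalized $\alpha$ of definite $J$,

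$$\mathcal L[\alpha]=[1+o(1)]\,T[\alpha]-[\tfrac12+o(1)]\,\omega.$$

Every such null mode thus has $T=[\frac12+o(1)]\omega$. Two independent null modes in one sector could be combined so that $\psi\perp\psi_0e^{iJ\Theta}$, which contradicts Lemma 1.

Next we determine the sector. Functions of $\mathbf X$ commute with every term of $H_2$ except $P^2/4$. For a normalized null mode of definite $J$, this gives

$$0\le\mathcal L[F_\pm\alpha]-\operatorname{Re}\mathcal L(\chi^2\alpha,\alpha)=\frac{1}{4l^2}\Big\langle\chi'^2+\frac{\chi^2}{s^2}(1\pm2L_X)\Big\rangle+2W(\nu_\pm).\tag{14}$$

By (10) and Lemma 3, $W(\nu_\pm)=O(l^{-33/16})=o(l^{-2})$. Insert $L_X=J-L_x-2lS_z$, divide by $\langle\chi^2/s^2\rangle/(4l^2)$, and apply (12). The two signs together give

$$|J-\Phi|\le\tfrac12+o(1).$$

Therefore $J=\kappa$, and $\bar D=|\alpha\rangle\langle\alpha|$ for a single, unnormalized $\alpha$.

The original $D$ is positive and its rotational average has rank one, so $D=\bar D$. Thus every minimizer of (9) has rank one. The midpoint of two minimizers is again a minimizer, so their density matrices are proportional. The condition $\operatorname{Tr}\gamma_\rho=N$ makes them equal.

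For $\rho=\alpha\alpha^\dagger$, the operator $\gamma=\gamma_\rho$ satisfies $\gamma-\gamma^2=\alpha\alpha^\dagger$ and $\gamma\alpha=\alpha\bar\gamma$. These are the conditions for $(\gamma,\alpha)$ to be a pure BCS state. The unique minimizer of (9) is therefore also the unique minimizer of (2).

The singular part of $\alpha$ is an $s$-wave singlet, so $J=\kappa$ implies $\Delta\propto e^{i\kappa\theta}$. For normalized $\alpha$, Eq. (S1) shows that $\Delta$ is proportional to $\psi+O(\|\zeta\|_Q)$ in $L^2$. Lemma 1 then gives the profile. Equation (13) follows from (12) with $g=1$ and from $\operatorname{Tr}\tau=o(1/l)$. The same argument with $W=0$ and $2\mu=E_0$ proves statement 3. ∎

All estimates are uniform for $\lambda$ in compact subsets of $\{\lambda>0:|\Phi-\kappa|<\frac12\}$. Each vortex therefore occupies an open window at large finite $l$.

The theorem also gives the phase diagram. By (6), $\partial_\delta f$ has the sign of $\delta$, so the vortex circulates with the opposite sign, as found in Ref. [3]. Since $s_0$ does not depend on $\Omega_0$, the flux $\Phi$ is proportional to $\Omega_0^2$, and every integer is reached. For $\delta\ne0$, the step from $|\kappa|=n$ to $n+1$ occurs asymptotically at

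$$\Omega_0^{(n)}=\sqrt{\frac{2n+1}{4l\,b(s_0)^2\,|\partial_\delta f|}},\qquad n=0,1,2,\dots\tag{15}$$

These thresholds stand in the ratio $1:\sqrt3:\sqrt5:\cdots$, independently of $N$, $\delta$ and $\tilde w$. Any fixed nonzero detuning below $E_B$ suffices, and the required $\Omega_0/E_B$ falls as $l^{-1/2}$.

The core radius $r_0$ is a fixed fraction of the waist and does not depend on $\kappa$. It always satisfies $r_0<w/\sqrt2$, and $r_0/w\to\frac12$ as $\tilde w\to0$. The relative width of the surrounding ring is of order $l^{-1/4}$.

***Discussion.***—The vorticity generated by SOAM coupling is unbounded, and in the regime (3) the multiply quantized vortex does not split. The loss of vortices at large $l$ in Ref. [3] was found at fixed waist, whereas here the recoil $2l/r_0$ is held fixed. Equation (13) links the winding number to the spin populations, so it can be tested by comparing spin-resolved images with an interference measurement.

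The result has definite limits. Apart from statement 3, it concerns mean-field theory, as do Refs. [3,4]. It takes $l$ large at fixed $N$ and $\kappa$, which places the gas deep on the molecular side of the crossover, and we have not estimated how large $l$ must be. It does not decide the fate of the particular $\kappa=-2$ solution of Ref. [3] at $l=4$ and $E_B/E_F=0.5$. Extending the proof to that part of the crossover remains open.

---

# Supplemental Material

This Supplemental Material defines the zero-range interaction, derives the pair potential and the ring radius, and proves Lemmas 1–3.

## Zero-range interaction and norm estimates

We use the standard quadratic form of the two-dimensional contact interaction [10]. With $A_0=P^2/4+k^2+2$, a state of finite energy has

$$\hat\alpha=\hat a+\frac{\hat\xi(\mathbf P)}{A_0}|S\rangle,\qquad \|\alpha\|_Q^2=\langle a,A_0a\rangle+\int\frac{d^2P}{(2\pi)^2}\frac{\ln(2+P^2/4)}{4\pi}|\hat\xi|^2,\tag{S1}$$

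with $a\in H^1$. The order parameter is proportional to $\xi$. The state $\psi\phi$ has $\xi=\sqrt{4\pi}\,\psi$, and triplets have $\xi=0$.

The hard wall restricts the form to functions that vanish unless both atoms are in the disk. The form domain embeds in $H^{1/2}$, so $H_2$ has compact resolvent. Also $\|\zeta\|_Q^2\lesssim\langle\zeta,H_0\zeta\rangle$, because $h_{\rm rel}\ge0$ on the orthogonal complement of $\phi$.

We need two estimates:

$$\|\alpha\|_*\lesssim\|\alpha\|_Q,\qquad \|\psi\phi\|_*\lesssim\|\psi\|_{L^4}+\|\nabla\psi\|.\tag{S2}$$

For the first, the regular part obeys $\|a\|_*\le\|\langle p\rangle a\|_{\rm HS}\lesssim\|a\|_{H^1}$. The singular part of $\langle p\rangle\alpha$ has a momentum kernel bounded by $C|\hat\xi(\mathbf P)|/(\langle P\rangle+|p_1|)$. We split it in two.

- Where $\langle p_1\rangle\le\langle P\rangle^4$, its squared Hilbert-Schmidt norm is at most $C\int\ln(2+P^2)|\hat\xi|^2$.
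- Elsewhere, it is bounded by $C\langle p_1\rangle^{-3/4}|\hat\xi(\mathbf P)|/\langle P\rangle$. Replacing a kernel by a pointwise majorant cannot decrease its $S_4$ norm. The inequality $\|G(\mathbf p)F(\mathbf r)\|_{S_4}\le C\|G\|_{L^4}\|F\|_{L^4}$ [11] and the embedding $H^1\subset L^4$ bound this part by $C\|\xi\|$.

For the second estimate, consider a kernel $\psi(\mathbf X)g(\mathbf x)$. The fourth power of its $S_4$ norm is an integral over four points. Apply Hölder's inequality to their common translation and Young's inequality to their differences. This bounds the norm by $C\|\psi\|_{L^4}\|g\|_{L^{4/3}}$. Now use $\nabla_1(\psi\phi)=\psi\nabla\phi+\frac12\phi\nabla\psi$ and $\phi,\nabla\phi\in L^{4/3}$, and bound the last term by its Hilbert-Schmidt norm.

## Triplet admixture

We estimate $\Lambda[\psi]=\langle B\psi\phi,H_0^{-1}B\psi\phi\rangle$ for $\|\psi\|\le1$.

Suppose first that $\psi$ is supported in $s\ge s_1/2$, for a fixed $s_1>0$. Let $\mathbf q=2l\nabla\Theta$. On this support $\mathbf q$ is bounded and its derivatives are $O(1/l)$. Expanding the Raman field at $\mathbf X\pm\mathbf x/2$ produces an error $O[(|\mathbf x|+|\mathbf x|^2)/l]$. Since $\phi$ decays exponentially, we have in $L^2$

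$$B\psi\phi=\sum_\pm e^{\mp2il\Theta}\psi\,v\,|T_\pm\rangle+O(1/l),\qquad v=i\sqrt{2/\pi}\;b(s)\sin\!\Big(\frac{\mathbf q\cdot\mathbf x}{2}\Big)K_0(|\mathbf x|).$$

Here $|T_\pm\rangle$ are the triplets with $S_z=\pm1$. On these states,

$$e^{\pm2il\Theta}H_0e^{\mp2il\Theta}=A_\pm+\frac{P^2}{4}\mp\frac{\mathbf q\cdot\mathbf P}{2},\qquad A_\pm=k^2+1+\frac{q^2}{4}\pm\delta.$$

Applied to $\psi A_\pm^{-1}v$, the last two terms have $H^{-1}$ norm $O(\|\nabla\psi\|+1/l)$. Therefore

$$H_0^{-1}B\psi\phi=\sum_\pm e^{\mp2il\Theta}\psi\,A_\pm^{-1}v\,|T_\pm\rangle+O(\|\nabla\psi\|+1/l).\tag{S3}$$

Next we evaluate $\sum_\pm\langle v,A_\pm^{-1}v\rangle_{\mathbf x}$. The Fourier transform of $K_0/\sqrt\pi$ is $\sqrt{4\pi}/(k^2+1)$. With $t=k^2$, the sum equals

$$\frac{b^2}{2}\int_0^\infty dt\,\frac{2d_t}{d_t^2-\delta^2}\;\overline{\left(\frac1{d_t-\mathbf k\cdot\mathbf q}-\frac1{d_t+\mathbf k\cdot\mathbf q}\right)^2}.$$

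The bar denotes the average over the direction of $\mathbf k$, which is $2q^2t/[d_t(d_t^2-q^2t)^{3/2}]$. The sum is thus the function $u$ of Eq. (6). It follows that

$$\Lambda[\psi]=\int u|\psi|^2+O(\|\nabla\psi\|+1/l),\qquad \sum_\pm\pm\|A_\pm^{-1}v\|_{\mathbf x}^2=-b^2\partial_\delta f.\tag{S4}$$

Now suppose that $\psi$ is supported in $s\le s_1$. Approximate $\phi$ in $L^2$ by a smooth, compactly supported $\phi'$. For large $l$, both atoms have $r_j\le2s_1l$ on the support of $\psi\phi'$. Integrate by parts against an $H^1$ test function, using $e^{2il\theta_j}=\partial_{\theta_j}e^{2il\theta_j}/(2il)$ and $|\partial_{\theta_j}g|\le r_j|\nabla_jg|$. This gives

$$\Lambda[\psi]^{1/2}\lesssim\|B\psi\phi\|_{H^{-1}}\le2\|\phi-\phi'\|\,\|\psi\|+C_{\phi'}s_1\|\psi\|_{H^1}.$$

Choose first $\phi'$ and then $s_1<s_0$ so that $\Lambda[\psi]\le\frac12u_0\|\psi\|_{H^1}^2$.

To join the two regions, take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1(s)$ is supported in $s\le s_1$ and $\chi_2(s)$ in $s\ge s_1/2$. On triplets $\|[\chi_i,H_0^{-1}]\|\lesssim1/l$, so $\Lambda[\psi]=\Lambda[\chi_1\psi]+\Lambda[\chi_2\psi]+O(1/l)$. Hence

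$$\Lambda[\psi]\le\int(u_0-U)|\psi|^2+C\left(\|\nabla\psi\|^2+\|\nabla\psi\|+1/l\right),\tag{S5}$$

where $U=\frac12u_0\chi_1^2+(u_0-u)\chi_2^2$. This function equals $u_0-u$ near $s_0$, and $U\gtrsim(s-s_0)^2$ on $[0,\tilde R]$.

## Radius of the vortex core

Put $y=s^2=4/q^2$ and substitute $t=z/y$ in Eq. (6):

$$f=8y^2\int_0^\infty\frac{z\,dz}{[(z-1+y)^2+4y]^{3/2}\,[(z+1+y)^2-\delta^2y^2]}.$$

As $y\to0$, the factor $[(z-1+y)^2+4y]^{-3/2}$ concentrates at $z=1$ with weight $1/(2y)$, so $f/y\to1$. Moreover $f\le4/(1-|\delta|)$, since $\|v\|_{\mathbf x}^2\le2b^2$. The positive function $u=e^{-4y/\tilde w^2}f$ therefore vanishes at both ends and attains its maximum.

Both brackets in the denominator increase with $y$, so $\partial_y\ln f<2/y$. A maximizer satisfies $\partial_y\ln f=4/\tilde w^2$, and hence $y<\tilde w^2/2$. This proves $r_0<w/\sqrt2<R$. Together with $f/y\to1$, it also gives $r_0/w\to\frac12$ as $\tilde w\to0$.

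The function $c\mapsto\max_y(\ln f-cy)$ is convex, so it is differentiable except at countably many $c$. The maximizer is unique wherever it is differentiable. Since $\ln f$ is analytic and not linear in $y$, its second derivative has at most countably many zeros. Each zero is a critical point of $\ln f-cy$ for only one $c$. The maximum of $u$ is thus unique and nondegenerate for all but countably many $\tilde w$.

## Two-body energy bounds

We prove Lemma 1. Inserting (5) and completing the square gives the identity

$$\langle\alpha,(H_2+1)\alpha\rangle=\tfrac14\|\nabla\psi\|^2-\Omega_0^2\Lambda[\psi]+\langle\zeta,H_0\zeta\rangle+\Omega_0\langle\beta+\zeta,B(\beta+\zeta)\rangle.\tag{S6}$$

We have $\|\beta\|_{H^1}\lesssim\Omega_0$. Also $\langle\beta,B\beta\rangle=0$, because $\beta$ has $S_z=\pm1$ and $B$ changes $S_z$ by one. The last term of (S6) is therefore at most $\frac12\langle\zeta,H_0\zeta\rangle+Cl^{-2}$ in modulus. Using (S5) and $l^{-1}\|\nabla\psi\|\le l^{-1/4}\|\nabla\psi\|^2+l^{-7/4}$, we obtain

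$$T[\alpha]\ge[\tfrac14-o(1)]\|\nabla\psi\|^2+\Omega_0^2\int U|\psi|^2+c\|\zeta\|_Q^2-Cl^{-7/4},\tag{S7}$$

with a fixed $c>0$.

If $\alpha$ has angular momentum $J$, then $\psi$ is $e^{iJ\Theta}$ times a radial function supported in the disk. Dropping the nonnegative centrifugal term leaves the radial operator

$$l^{-2}\left[-\tfrac14(\partial_s^2+s^{-1}\partial_s)+\lambda l\,U(s)\right].$$

We use the harmonic approximation theorem [12]. For a nonnegative potential with a single nondegenerate zero and a large prefactor, each fixed eigenvalue and its eigenfunction are asymptotic to those of the oscillator at that zero. The radial measure contributes only a bounded potential inside the brackets near $s_0$. The lowest two eigenvalues are thus $[\frac12+o(1)]\omega$ and $[\frac32+o(1)]\omega$, and the lowest eigenfunction $\psi_0$ approaches the stated Gaussian.

Now $l^{-7/4}=o(\omega)$ and $\|\psi\|^2\ge1-C/l-2\|\zeta\|^2$. Equation (S7) therefore yields both lower bounds on $T$, the convergence of $\psi$, and the first inequality in (8).

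For the upper bound on $E_0$, take $\zeta=0$ and let $\psi$ be the Gaussian, smoothly cut off in a fixed neighborhood of $s_0$. Equations (S4) and (S6) give $T=[\frac12+o(1)]\omega$. Both $\phi$ and the kernel of $H_0^{-1}$ decay exponentially, so cutting this trial state off at the wall has an exponentially small cost.

It remains to bound $\|\alpha\|_*$. Let $\eta=l^{3/2}T[\alpha]\gtrsim1$. Since $|\psi|$ is radial,

$$|\psi(\mathbf X)|^2\le\frac{\|\psi\|\,\|\nabla\psi\|}{\pi X}.$$

The region $s\ge s_0/4$ thus contributes at most $C\eta^{1/2}l^{-7/4}$ to $\int|\psi|^4$. The region $s\le s_0/2$ carries weight at most $C\eta l^{-1/2}$. Apply $\|g\|_{L^4}^4\lesssim\|g\|^2\|\nabla g\|^2$ to a smooth cutoff of $\psi$ there. This shows that $s\le s_0/4$ contributes at most $C\eta^2l^{-2}$. By (S2),

$$\|\alpha\|_*^2\lesssim\|\psi\|_{L^4}^2+\|\nabla\psi\|^2+l^{-1}+\|\zeta\|_Q^2\lesssim\eta\,l^{-7/8}=l^{5/8}T[\alpha].\qquad∎$$

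## Relaxed energy functional

We prove Lemma 2. Along a minimizing sequence, $\operatorname{Tr}(H_2+2)D$ and $\operatorname{Tr}(h+1)\tau$ are bounded. Both operators have compact resolvent, so a subsequence converges in trace norm. The constraints pass to the limit and the energy is lower semicontinuous, so a minimizer exists. The minimum $e(N)$ is convex in $N$.

We have the identity

$$\mathcal E_{\rm r}-\tfrac12E_0N=\tfrac12\operatorname{Tr}(H_2-E_0)D+\operatorname{Tr}(h-E_0/2)\tau.\tag{S8}$$

Since $E_0\to-1$ and $|\delta|<1$, the form $h-E_0/2$ is bounded above and below by positive multiples of $\langle p\rangle^2$. Both terms on the right of (S8) are therefore nonnegative.

As a trial state, take $D=n|\alpha_0\rangle\langle\alpha_0|$ and $\tau=\gamma_\rho^2$, where $\alpha_0$ is a ground state of $H_2$ with definite $J$. Choose $n\le N$ so that $\operatorname{Tr}\gamma_\rho=N$. By (8),

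$$\|\langle p\rangle\gamma_\rho\|_{\rm HS}\le2\|\langle p\rangle\rho\|_{\rm HS}\lesssim l^{-7/8}.$$

Hence $0\le e(N)-E_0N/2\lesssim l^{-7/4}$, and likewise for $2N$. A subgradient $\mu$ of $e$ at $N$ lies between $e(N)/N$ and $[e(2N)-e(N)]/N$, so $\mu=E_0/2+O(l^{-7/4})$.

For any minimizer, (S8) gives

$$\|\langle p\rangle\gamma\|_{\rm HS}^2\le\operatorname{Tr}\langle p\rangle^2\tau\lesssim l^{-7/4}.$$

In particular $\|\gamma\|<\frac12$. The minimizer also minimizes $\frac12\operatorname{Tr}(H_2-2\mu)D+\operatorname{Tr}(h-\mu)\tau$ without the number constraint.

The remaining constraint reads $(1-2\gamma)^2\le1-4\rho$. The square root is operator monotone, so $\gamma\ge\gamma_\rho$. Since $\gamma_\rho$ is itself admissible and $h-\mu>0$, minimality forces $\gamma=\gamma_\rho$. Then $\rho=\gamma(1-\gamma)$, and $\|\langle p\rangle\rho\|_{\rm HS}\lesssim l^{-7/8}$.

Eliminating $\tau=\gamma_\rho-\rho$ turns the second term of the energy into

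$$G(\rho)=\sum_{n\ge2}c_n\operatorname{Tr}\,(h-\mu)^{1/2}\rho^n(h-\mu)^{1/2},$$

where $0<c_n\le4^n$ are the Taylor coefficients of $\gamma_\rho$. Define $W(\nu)=\partial_tG(\rho+t\nu)|_{t=0}$. In each term, bound the two outer factors, each with its $(h-\mu)^{1/2}$, in Hilbert-Schmidt norm. Bound the inner factors in operator norm. The series converges and gives $|W(\nu)|\lesssim\|\langle p\rangle\rho\|_{\rm HS}\|\langle p\rangle\nu\|_{\rm HS}$, which is (10).

By (S2), the variation $D\to D+t|\alpha\rangle\langle\alpha|$ is allowed for every $\alpha$ of finite energy and small $t\ge0$. The derivative of the energy is $\frac12\mathcal L[\alpha]$, so $\mathcal L\ge0$. If $\alpha$ is an occupied eigenvector of $D$, both signs of $t$ are allowed, so $\mathcal L[\alpha]=0$. ∎

## Vorticity of null modes

We prove Lemma 3. When $T[\alpha]\lesssim\omega$, Eq. (8) gives

$$\|\nabla\psi\|+\|\zeta\|_Q\lesssim l^{-3/4},\qquad \|(s-s_0)\psi\|\lesssim l^{-1/4},\qquad \|\alpha\|_*\lesssim l^{-7/16}.\tag{S9}$$

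Put $\alpha_1=\psi\phi+\beta$. Then $\|\,|\mathbf x|\alpha_1\|+\|\,|\mathbf x|\nabla\alpha_1\|\lesssim1$. For $\psi\phi$ this follows from the behavior of $K_0$. For $\beta$ it follows because, on triplets, $H_0^{-1}$ and $[\mathbf x,H_0^{-1}]$ are bounded from $L^2$ to $H^1$.

*Twist error.* Let $F$ be any of $F_\pm$ and $\chi^2$, and write

$$F(\mathbf X)\alpha=F(\mathbf r_2)\alpha+e_F.$$

Multiplication by $F(\mathbf r_2)$ acts on the operator $\alpha$ from the right. Since $|F_\pm|^2=\chi^2$, the terms of $\nu_\pm$ that contain no $e_F$ cancel exactly.

The difference $F(\mathbf X)-F(\mathbf r_2)$ is $O(|\mathbf x|/l)$, and its gradient is $O(1/l)$. The part of $e_F$ that comes from $\alpha_1$ therefore has $H^1$ norm $O(1/l)$. For the part that comes from $\zeta$, multiplication by $F(\mathbf X)$ is bounded in $\|\cdot\|_Q$, and multiplication by $F(\mathbf r_2)$ is bounded in $\|\cdot\|_*$. By (S2) and (S9), $\|e_F\|_*\lesssim l^{-3/4}$. Hölder's inequality now gives

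$$\|\langle p\rangle\nu_\pm\|_{\rm HS}\lesssim\max_F\|e_F\|_*\left(\|\alpha\|_*+\|e_F\|_*\right)\lesssim l^{-3/4-7/16}=l^{-19/16}.$$

*Concentration.* The first limit in (12) follows from (S9) and $\|\beta\|\lesssim l^{-1/2}$.

*Relative angular momentum.* The operator $L_x$ annihilates $s$ waves, and $h_{\rm rel}$ is free in all other partial waves. Hence

$$\|\,|\mathbf x|^{-1}L_x\alpha\|\lesssim\|\beta+\zeta\|_Q\lesssim l^{-1/2}.$$

Since $|\mathbf x|\le2R$ on the support of $\alpha$, we also have $\|\,|\mathbf x|\alpha\|\le\|\,|\mathbf x|\alpha_1\|+2R\|\zeta\|\lesssim l^{1/4}$. Thus $|\langle gL_x\rangle|\lesssim l^{-1/4}$.

*Polarization.* Because $S_z\phi=0$, we have $\langle gS_z\rangle=\langle\beta,gS_z\beta\rangle+O(l^{-5/4})$. Replacing $\psi$ by $\chi_2\psi$ changes $\beta$ by $O(l^{-3/4})$, which adds an error of the same order $l^{-5/4}$. Equations (S3) and (S4) then give

$$2l\langle gS_z\rangle=-2\lambda\int g\,b^2\,\partial_\delta f\,|\chi_2\psi|^2+O(l^{-1/4}).$$

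By (S9), the measure $|\chi_2\psi|^2d^2X$ concentrates at $s=s_0$ with total weight tending to 1. The right-hand side therefore tends to $g(s_0)\Phi$. ∎
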